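\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\rr}{\hat{\varrho}}
\newcommand{\Lq}{L_{\nu}^{q}}
\newcommand{\BW}{\mathscr{B}W^{\alpha,p}}
\newcommand{\BWo}{\mathscr{B}W_{0}^{\alpha,p}}
\newcommand{\uS}{\overline{S}}
\newcommand{\lS}{\underline{S}}
\newcommand{\uAO}{\overline{\mathbf{ord}}}
\newcommand{\lAO}{\underline{\mathbf{ord}}}
\DeclareMathOperator{\supp}{supp}
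\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Approximation orders via dyadic blocks]{Approximation orders of Sobolev embeddings in Euclidean measure spaces: a short proof via dyadic blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kesseb\"ohmer and Wiegmann that expresses the upper Kolmogorov, Gel'fand and linear approximation orders of $W^{\alpha,p}$ and $W_0^{\alpha,p}$ in $L^q_\nu$ through the $L^q$-spectrum of $\nu$. We sort the cubes of the uniform dyadic grids into blocks of comparable weight. The widths are bounded from above by a sum over these blocks and from below by a single block. One argument covers the three widths and all $1\le p,q\le\infty$ with $\alpha p>m$, and it uses neither adaptive partitions nor large deviations. In a range of small smoothness the Gel'fand and linear values stated by Kesseb\"ohmer and Wiegmann are false, and the same argument gives the correct ones.
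\end{abstract}

\keywords{Kolmogorov widths, Gel'fand widths, linear widths, Sobolev spaces, $L^q$-spectrum, small smoothness}

\maketitle

\section{Introduction and statement of main results}

This paper concerns the rate at which the widths of a Sobolev ball in $\Lq$ tend to zero when $\nu$ is an arbitrary probability measure inside the unit cube. For Lebesgue measure the answer is classical, see \cite{Pin85,Vyb08}. The study of general measures goes back to Birman and Solomjak \cite{BS67}. Kesseb\"ohmer and Niemann \cite{KN22} bounded the Kolmogorov order in terms of the $L^q$-spectrum of $\nu$, and Kesseb\"ohmer and Wiegmann \cite{KW23} gave formulas for all three upper orders and all $p,q$. Their proof imports the growth rate of optimal adaptive partitions, a large deviation identity for the coarse multifractal spectrum (for both see \cite{KN23}), and the finite-dimensional theorems of Kashin \cite{Kas77} and Gluskin \cite{Glu83}.

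The proof below imports none of these. We expand a function along the uniform dyadic grids and group the terms by the size of a weight attached to each cube. The $L^q$-spectrum enters only through the root test. A bound for each block can be summed directly, and any one block gives a lower bound by averaging bump functions over cubes. Logarithmic factors do not affect the orders, so the finite-dimensional estimates also have short proofs, which we include. The results we quote are three textbook facts: the Sobolev--Poincar\'e inequality, Auerbach's lemma and Chevet's inequality. The statement of \cite{KW23} needs a correction, which is explained in Remark~\ref{rem:compare}; we prove the corrected statement for the whole parameter range.

Several ideas are taken from earlier work. Reduction to finite-dimensional balls is the discretisation method of Ma\u{\i}orov \cite{Mai75}. Splitting into blocks by scale and weight, and estimating $\sup_n n^\lambda d_n$ on each block, is an established technique for weighted sequence spaces \cite{Skr05,ZF11}, with roots in \cite{Car81}. Polynomial projections that are bounded in the target norm occur in the work of Vasil'eva, e.g.\ \cite{Vas15}. The closest recent work is \cite{KN26}. There Kesseb\"ohmer and Niemann show by elementary means that counting large cubes in a single generation recovers the critical exponent. Our Lemma~\ref{lem:count} is essentially a special case of their Theorem~2.7 and formula~(2.12). They also announce applications to Sobolev widths in a companion paper, which we have not seen.

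\subsection{Sobolev spaces}

Let $m,\alpha\in\N$ and $\Q=(0,1]^m$. We assume throughout that
\begin{equation}\label{eq:standing}
1\le p,q\le\infty,\qquad \rr\coloneqq\alpha-m/p>0,
\end{equation}
and that $\nu$ is a Borel probability measure whose support lies in the interior $\mathring\Q$. For a cube $Q\subset\Q$ put $|f|_Q\coloneqq\|\nabla_\alpha f\|_{L^p(Q)}$, where $\nabla_\alpha f$ is the vector of weak derivatives of order $\alpha$. The space $W^{\alpha,p}=W^{\alpha,p}(\mathring\Q)$ is normed by $\|f\|_{L^p}+|f|_\Q$, and $W_0^{\alpha,p}$ is the closure of $C_c^\infty(\mathring\Q)$ in it. By \eqref{eq:standing} its elements are continuous, so the unit balls $\BWo\subset\BW$ define subsets of $\Lq$. The letter $B$ stands for either of them.

\subsection{Widths and approximation orders}

For a subset $A$ of a normed space $V$ and $n\in\N_0$, the Kolmogorov, Gel'fand and linear widths are
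\begin{gather*}
d_n^K(A,V)\coloneqq\inf_X\sup_{f\in A}\inf_{g\in X}\|f-g\|,\qquad
d_n^G(A,V)\coloneqq\inf_U\sup_{f\in A\cap U}\|f\|,\\
d_n^L(A,V)\coloneqq\inf_R\sup_{f\in A}\|f-Rf\|.
\end{gather*}
Here $X$ runs over subspaces of dimension at most $n$, $U$ over closed subspaces of codimension at most $n$, and $R$ over bounded operators on $V$ of rank at most $n$. The widths are non-increasing in $n$, and $d_n^L\ge\max\{d_n^K,d_n^G\}$. For $\star\in\{K,G,L\}$ the upper approximation order is
\[
\uAO_\star(A,V)\coloneqq\limsup_{n\to\infty}\frac{\log d_n^\star(A,V)}{\log n}.
\]
The lower order $\lAO_\star(A,V)$ is the corresponding lower limit.

\subsection{The $L^q$-spectrum and the weight of a cube}

For $k\in\N_0$ let $\D_k$, the $k$th \emph{generation}, consist of the cubes $2^{-k}(z+\Q)$, $z\in\mathbb Z^m$, of positive $\nu$-measure. The $L^q$-spectrum is
\[
\beta_\nu(t)\coloneqq\limsup_{k\to\infty}\frac1k\log_2\sum_{Q\in\D_k}\nu(Q)^t,\qquad t\ge0 .
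\]
With the conventions $1/\infty=0$ and $1/0=\infty$, define $\uS$ by
\[
1/\uS\coloneqq\inf\{t>0:\beta_\nu(t/q)\le t\rr\}.
\]
This is the number $\uS_\varrho$ of \cite{KW23}. For $q<\infty$ it equals $1/(qs_\varrho)$, where $\varrho=q\rr$ and $s_\varrho=\inf\{t>0:\beta_\nu(t)\le\varrho t\}$. For $q=\infty$ it equals $\rr/\overline{\dim}_M(\nu)$, where $\overline{\dim}_M(\nu)=\beta_\nu(0)$ is the upper Minkowski dimension of $\supp\nu$. H\"older's inequality gives $\beta_\nu(t)\le m(1-t)$ on $[0,1]$, and therefore
\begin{equation}\label{eq:Sbound}
\uS\ge1/q+\rr/m>1/q .
\end{equation}

The \emph{weight} of $Q\in\D_k$ is
\[
w(Q)\coloneqq\nu(Q)^{1/q}\,2^{-k\rr}.
\]
For the lower orders we also need
\[
1/\lS\coloneqq\sup_{a>0}\,\liminf_{k\to\infty}\frac{\log_2\card\{Q\in\D_k:w(Q)\ge2^{-ak}\}}{ak}.
\]
This is $\lS_\varrho$ in \cite{KW23}, and for $q=\infty$ it gives $\lS=\rr/\underline{\dim}_M(\nu)$. We shall see that $\lS\ge\uS$.

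\subsection{Main results}

Let $p'$ be the exponent conjugate to $p$. For $1/q<s\le\infty$ define $\lambda_K(s)$ and $\lambda_G(s)$ by the table
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{ll|l|l}
\text{Case}&&\lambda_K(s)&\lambda_G(s)\\\hline
\text{I}& q\le p& s+1/p-1/q& s+1/p-1/q\\
\text{II}& p<q\le2& s& s+1/p-1/q\\
\text{III}& 2\le p<q& s+1/p-1/q& s\\
\text{IV}& p<2<q& s+1/2-1/q& \min\{s+1/p-1/2,\ sp'/2\}
\end{array}
\]
and put $\lambda_L\coloneqq\min\{\lambda_K,\lambda_G\}$. These functions are positive, increasing and continuous in $s$.

We call $(\star,s)$ \emph{exceptional} if $\star\in\{G,L\}$, Case IV holds and $s<1/p'$. Then $p'<q$ and $\lambda_\star(s)=sp'/2$. For all other pairs, $\lambda_\star(s)=s+\gamma_\star$ with a number $\gamma_\star$ that depends only on $\star$, $p$ and $q$.

\begin{thm}[Upper approximation order]\label{thm:main}
For $\star\in\{K,G,L\}$ we have
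\[
\uAO_\star(B,\Lq)=-\lambda_\star(\uS).
\]
In particular, $\uAO_L(B,\Lq)=\max\{\uAO_K(B,\Lq),\uAO_G(B,\Lq)\}$.
\end{thm}

\begin{rem}\label{rem:compare}
We compare this with \cite[Theorem 1.1]{KW23}, whose Gel'fand and linear values are written out in \cite[Remark 1.2(4)]{KW23}.
\begin{enumerate}
\item The values given there are $-\uS-\gamma_\star$. They agree with ours unless $(\star,\uS)$ is exceptional. Thus they always agree for $\star=K$ and, by \eqref{eq:Sbound}, for all three widths if $\alpha/m+1/q\ge1$.

\item In the exceptional range the values in \cite{KW23} are false. For example, let $m=3$, $\alpha=2$, $p=8/5$, $q=\infty$, and let $\nu$ be normalised Lebesgue measure on a closed cube in $\mathring\Q$. Then $\uS=1/24$, and the Gel'fand and linear orders are $-1/18$ rather than $-1/6$. This is the known effect of small smoothness, cf.\ \cite{Vyb08,ZF11}. It comes from $\ell_p^N$-balls with $N$ much larger than $n$.

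\item In \cite[Theorem 1.1]{KW23} the Gel'fand order is displayed as the Kolmogorov order for the pair $(q',p')$. This has to be read as in Remark 1.2(4) there, that is, as a duality of the terms $\gamma_\star$ with $\uS$ held fixed. Taken literally it fails. For $m=2$, $\alpha=3$ and normalised length on a segment, the Gel'fand order for $p=q=\infty$ is $-3$, whereas the Kolmogorov order for $p=q=1$ is $-2$.
\end{enumerate}
\end{rem}

The same estimates give the counterpart of \cite[Theorem 1.5]{KW23}.

\begin{thm}[Lower approximation order]\label{thm:lower}
For $\star\in\{K,G,L\}$ we have
\[
\lAO_\star(B,\Lq)\ge-\lambda_\star(\lS).
\]
Hence the upper and lower orders coincide if $\lS=\uS$. For $q=\infty$, equality holds if $\star=K$, or $p\ge2$, or $\alpha\ge m$.
\end{thm}

For the remaining parameters with $q=\infty$, Lebesgue measure is exceptional, and the equality $\lAO_\star=-\lS-\gamma_\star$ stated in \cite{KW23} fails as in Remark~\ref{rem:compare}(2).

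\subsection{Outline}

Section~\ref{sec:prelim} contains the facts about widths that do not involve $\nu$. Section~\ref{sec:upper} introduces the blocks and proves the upper bounds, and Section~\ref{sec:lower} proves the lower bounds. Since $\BWo\subset\BW$, we need upper bounds only for $\BW$ and lower bounds only for $\BWo$. The constants in $\ll$, $\gg$ and $\asymp$ may depend on $m,\alpha,p,q,\nu$ and on auxiliary exponents such as $s$, but not on indices, cubes or functions.

\section{Preliminaries}\label{sec:prelim}

Let $b_p^N$ be the unit ball of $\ell_p^N$, and abbreviate
\[
\delta_n^\star(N)\coloneqq d_n^\star(b_p^N,\ell_q^N).
\]
The first lemma is the standard way of comparing widths with these numbers.

\begin{lem}\label{lem:transfer}
Let $A$ be a subset of a normed space $V$.
\begin{enumerate}
\item Let $P\colon V\to V$, $\Phi_i\colon V\to\ell_p^{N_i}$ and $\Psi_i\colon\ell_q^{N_i}\to V$ be bounded operators with $\Phi_i(A)\subset Cb_p^{N_i}$. Suppose that $f=Pf+\sum_i\Psi_i\Phi_if$ for all $f\in A$, at least along a subsequence of partial sums. If $n,n_i\in\N_0$ and $n\ge\operatorname{rank}P+\sum_in_i$, then
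\[
d_n^\star(A,V)\le C\sum_i\|\Psi_i\|\,\delta^\star_{n_i}(N_i).
\]
\item Let $\Psi\colon\R^N\to V$ and $\Phi\colon V\to\ell_q^N$ be bounded operators with $\Psi(b_p^N)\subset A$ and $\Phi\Psi=\mathrm{id}$. Then $\delta_n^\star(N)\le\|\Phi\|\,d_n^\star(A,V)$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{ad (1):} Let $X_i$, $U_i$, $R_i$ be optimal for the three widths $\delta_{n_i}^\star(N_i)$. They equal $\{0\}$, $\R^{N_i}$, $0$ for all but finitely many $i$. Apply the triangle inequality with
\[
X=P(V)+\sum_i\Psi_i(X_i),\qquad U=\ker P\cap\bigcap_i\Phi_i^{-1}(U_i),\qquad R=P+\sum_i\Psi_iR_i\Phi_i .
\]
\emph{ad (2):} Given $X$, $U$, $R$ for $A$, use $\Phi(X)$, $\Psi^{-1}(U)$, $\Phi R\Psi$ for $b_p^N$.
\end{proof}

We turn to the numbers $\delta_n^\star(N)$. By the Hahn--Banach theorem,
\begin{equation}\label{eq:dual}
d_n^K(b_p^N,\ell_q^N)=d_n^G(b_{q'}^N,\ell_{p'}^N),
\end{equation}
because both sides equal $\inf_{\dim X\le n}\sup\{\langle x,y\rangle:x\in b_p^N,\ y\in b_{q'}^N\cap X^\perp\}$.

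For a compact symmetric set $T$ in a Euclidean space, put $\rad T\coloneqq\sup_{x\in T}\|x\|_2$ and $\omega(T)\coloneqq\E\sup_{x\in T}\langle g,x\rangle$, where $g$ is a standard Gaussian vector. Chevet's inequality (\cite{Gor85}, \cite[Theorem 3.20]{LT91}) states that, for such sets $T\subset\R^N$, $T'\subset\R^n$ and an $n\times N$ matrix $H$ with independent standard Gaussian entries,
\begin{equation}\label{eq:chevet}
\E\sup_{x\in T,\,y\in T'}\langle Hx,y\rangle\le\omega(T)\rad T'+\omega(T')\rad T .
\end{equation}
The next lemma is a form of the estimates of Kashin and Gluskin with a logarithmic loss. Its proof combines the usual Gaussian decoupling with the argument behind the low $M^*$-estimate, cf.\ \cite{PT86}.

\begin{lem}\label{lem:gauss}
Let $n,N\in\N$, $2\le u\le\infty$ and $\eta_u\coloneqq N^{1/u}\sqrt{2\log(2N)/n}$. Then
\[
d_n^L(b_{u'}^N,\ell_u^N)\le5\eta_u\qquad\text{and}\qquad d_n^G(b_{u'}^N,\ell_2^N)\le5\eta_u .
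\]
\end{lem}

\begin{proof}
Let $T\subset b_2^N$ be compact and symmetric. Then $\|M\|_T\coloneqq\sup_{x,y\in T}\langle Mx,y\rangle$ is a seminorm on matrices that is invariant under transposition. Let $\Gamma,H$ be independent $n\times N$ standard Gaussian matrices. The pair $\Gamma_1=(\Gamma+H)/\sqrt2$, $H_1=(\Gamma-H)/\sqrt2$ has the same law as $\Gamma,H$, and
\[
\Gamma^\top\Gamma-H^\top H=\Gamma_1^\top H_1+H_1^\top\Gamma_1 .
\]
Since $\E H^\top H=nI$, Jensen's inequality and then \eqref{eq:chevet} with $T'=\Gamma T$ give
\[
\E\|\Gamma^\top\Gamma-nI\|_T\le2\,\E\|\Gamma^\top H\|_T\le2\omega(T)\,\E\rad(\Gamma T)+2\,\E\,\omega(\Gamma T).
\]
Here $\E\rad(\Gamma T)\le\omega(T)+\sqrt n$, by \eqref{eq:chevet} with $T'=b_2^n$. Also $\E\,\omega(\Gamma T)\le\sqrt n\,\omega(T)$, because for fixed $g$ the vector $\Gamma^\top g$ is $\|g\|_2$ times a standard Gaussian vector. Hence some realisation $R$ of $\Gamma^\top\Gamma/n$, which has rank at most $n$, satisfies
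\begin{equation}\label{eq:R}
\|I-R\|_T\le4\xi+2\xi^2,\qquad\xi\coloneqq\omega(T)/\sqrt n .
\end{equation}

Both widths in the lemma are at most $1$, so we may assume $5\eta_u<1$. Note that $\omega(b_{u'}^N)=\E\|g\|_u\le N^{1/u}\E\|g\|_\infty\le\sqrt n\,\eta_u$. The choice $T=b_{u'}^N$ in \eqref{eq:R} therefore proves the first bound. For $T=b_2^N\cap(5\eta_u)^{-1}b_{u'}^N$ we have $\xi\le1/5$, so $\|I-R\|_T<1$. Thus no $x\in\ker R$ with $\|x\|_2=1$ lies in $T$. This means $\|x\|_2\le5\eta_u\|x\|_{u'}$ on $\ker R$, which proves the second bound.
\end{proof}

All distinctions between Cases I--IV are contained in the following proposition.

\begin{prop}\label{prop:finite}
Let $1/q<s<\infty$ and $\lambda=\lambda_\star(s)$. Put $\tau\coloneqq p'/2$ if $(\star,s)$ is exceptional and $\tau\coloneqq1$ otherwise. Then
\begin{enumerate}
\item $\delta_n^\star(N)\ll N^s(n+1)^{-\lambda}\log(2N)$ for all $n\in\N_0$ and $N\in\N$;
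\item $\delta_n^\star(N)\gg N^sn^{-\lambda}$ for all $n\in\N$ and $N=2\lceil n^\tau\rceil$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{ad (1):} We have $\delta_n^\star(N)\le N^{\max\{1/q-1/p,\,0\}}$ for all $n$, and $\delta_n^\star(N)=0$ for $n\ge N$. So let $1\le n<N$. For a non-exceptional pair it suffices to show
\begin{equation}\label{eq:goal}
\delta_n^\star(N)\ll n^{-\gamma_\star}(N/n)^b\log(2N)\qquad\text{for some }b\le s .
\end{equation}
The trivial bound does this in Case I and whenever $\gamma_\star=0$. Five situations remain, and in each of them $\delta_n^\star(N)\le(5\eta_u)^\theta$ with the following values:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c}
&u&\theta\\\hline
G,\ \text{II}&p'&(1/p-1/q)/(1/p-1/2)\\
G,\ \text{IV}&p'&1\\
K,\ \text{III}&q&(1/p-1/q)/(1/2-1/q)\\
K,\ \text{IV}&q&1\\
L,\ \text{IV}&\min\{p',q\}&1
\end{array}
\]
The rows for $G$ follow from Lemma~\ref{lem:gauss} and $\|x\|_q\le\|x\|_2^\theta\|x\|_p^{1-\theta}$. The rows for $K$ follow from these by \eqref{eq:dual}. The last row follows from Lemma~\ref{lem:gauss}, since $p\le u'$ and $u\le q$.

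In every row $0<\theta\le1$ and $\theta(1/2-1/u)=\gamma_\star$, so the estimate in \eqref{eq:goal} holds with $b=\theta/u$. We have $b\le1/q<s$, except possibly when $u=p'$ in Case IV. There $b=1/p'$, which is at most $s$ unless the pair is exceptional. For an exceptional pair we have $u=p'$ and $sp'<1$, so that
\[
\delta_n^\star(N)\le\min\{1,5\eta_{p'}\}\le(5\eta_{p'})^{sp'}\ll N^sn^{-sp'/2}\log(2N).
\]

\emph{ad (2):} We use two classical test vectors, cf.\ \cite[Chapter VI]{Pin85}. Let $U\subset\R^N$ have codimension at most $n\le N/2$.

An extreme point $x$ of $U\cap b_\infty^N$ has at least $N/2$ coordinates of modulus one. Otherwise some $y\in U\setminus\{0\}$ would vanish at all such coordinates, and $x\pm\varepsilon y\in U\cap b_\infty^N$ for small $\varepsilon$. Comparing $\|x\|_q$ with $\|x\|_p$ gives
\begin{equation}\label{eq:flat}
\delta_n^G(N)\ge\tfrac12N^{1/q-1/p}.
\end{equation}

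The orthogonal projection $\Pi$ onto $U^\perp$ has trace at most $n$, so $\|\Pi e_i\|_2^2\le n/N$ for some standard basis vector $e_i$. The vector $x=e_i-\Pi e_i\in U$ has $x_i\ge1/2$. By H\"older's inequality, $\|x\|_p\le1+N^{-1/u}\sqrt n$ with $u=\max\{p',2\}$. Hence
\begin{equation}\label{eq:peak}
\delta_n^G(N)\ge\tfrac12\bigl(1+N^{-1/u}\sqrt n\bigr)^{-1}.
\end{equation}
By \eqref{eq:dual} both bounds hold for $\delta_n^K(N)$ as well, with $u=\max\{q,2\}$.

For $N=2n$ the two bounds are of order $n^{1/q-1/p}$ and $n^{1/u-1/2}$. We use \eqref{eq:flat} for $G$ in Cases I, II and for $K$ in Cases I, III, and we use \eqref{eq:peak} in the other cases. Together with $\delta_n^L\ge\max\{\delta_n^K,\delta_n^G\}$ this gives $\delta_n^\star(2n)\gg n^{-\gamma_\star}$, which is the claim for non-exceptional pairs. For exceptional pairs $N^sn^{-\lambda}\asymp1$, and \eqref{eq:peak} gives $\delta_n^L(N)\ge\delta_n^G(N)\ge1/4$.
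\end{proof}

\section{Dyadic blocks and upper bounds}\label{sec:upper}

All weights lie in $(0,1]$, so the cubes are partitioned into the \emph{blocks}
\[
\C_{j,k}\coloneqq\{Q\in\D_k:2^{-j}<w(Q)\le2^{1-j}\},\qquad j\in\N,\ k\in\N_0 .
\]
Sums over blocks run over the non-empty ones. Since $w\le2^{-k\rr}$ on $\D_k$, a non-empty block has $k<j/\rr$. Hence there are only $O(j)$ blocks with a given $j$, and
\[
M_j\coloneqq\max_k\card\C_{j,k}\le2^{mj/\rr}.
\]

\begin{lem}\label{lem:count}
If $0<s<\uS$, then $2^{-j}M_j^s\ll2^{-\varepsilon j}$ for some $\varepsilon>0$. If $s>\uS$, then $M_j\ge2^{j/s}$ for infinitely many $j$.
\end{lem}

\begin{proof}
Consider the series
\[
Z(t)\coloneqq\sum_k\sum_{Q\in\D_k}w(Q)^t=\sum_k2^{-kt\rr}\sum_{Q\in\D_k}\nu(Q)^{t/q}.
\]
The function $t\mapsto\beta_\nu(t/q)-t\rr$ is strictly decreasing. By the root test, $Z(t)$ converges for $t>1/\uS$ and diverges for $0<t<1/\uS$. Summing by blocks instead, we get
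\[
\sum_j2^{-jt}M_j\le Z(t)\ll\sum_jj\,2^{-jt}M_j .
\]
If $1/\uS<t<1/s$, the left inequality gives $M_j\ll2^{jt}$, and we take $\varepsilon=1-st$. If $1/s<t<1/\uS$, the right inequality rules out that $M_j<2^{j/s}$ for all large $j$.
\end{proof}

We now use the other two quoted facts. The Sobolev--Poincar\'e inequality \cite[Lemma 3.1]{BS67} says that for $f\in W^{\alpha,p}$ and $Q\in\D_k$ there is a polynomial $\pi$ of degree less than $\alpha$ with
\begin{equation}\label{eq:poincare}
\sup_Q|f-\pi|\ll2^{-k\rr}|f|_Q .
\end{equation}
Auerbach's lemma, together with the Hahn--Banach theorem, says that if $X$ is a subspace of a normed space $V$ and $\dim X\le d$, then there are $v_1,\dots,v_d\in X$ and $\varphi_1,\dots,\varphi_d\in V'$, all of norm at most one, with $x=\sum_i\varphi_i(x)v_i$ for $x\in X$.

Let $\kappa$ be the dimension of the space of polynomials of degree less than $\alpha$, and put $D\coloneqq2^m\kappa$.

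\begin{prop}[Upper discretisation]\label{prop:upper}
Let $k_0,n,n_{j,k}\in\N_0$ satisfy $n\ge\kappa\card\D_{k_0}+\sum_{k\ge k_0}\sum_jn_{j,k}$. Then
\[
d_n^\star(\BW,\Lq)\ll\sum_{k\ge k_0}\sum_j2^{-j}\,\delta^\star_{n_{j,k}}(D\card\C_{j,k}).
\]
\end{prop}

\begin{proof}
Write $\|\cdot\|$ for the norm of $\Lq$. For $Q\in\D_k$ let $X_Q\subset\Lq$ consist of the functions $\1_Q\pi$ with $\deg\pi<\alpha$. Auerbach's lemma gives a projection of $\Lq$ onto $X_Q$ of norm at most $\kappa$. Let $P_Qf$ be the image of $\1_Qf$ under it. For $f\in\BW$ and $\pi$ as in \eqref{eq:poincare},
\begin{equation}\label{eq:local}
\|\1_Qf-P_Qf\|\le(1+\kappa)\|\1_Q(f-\pi)\|\ll w(Q)|f|_Q .
\end{equation}
The operator $P_k\coloneqq\sum_{Q\in\D_k}P_Q$ therefore satisfies $\|f-P_kf\|\ll\|(w(Q))_{Q\in\D_k}\|_q=2^{-k\rr}$. Telescoping, we obtain
\begin{equation}\label{eq:expansion}
f=P_{k_0}f+\sum_{k\ge k_0}\sum_{Q\in\D_k}\Delta_Qf,\qquad
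\Delta_Q\coloneqq\sum_{Q'\in\D_{k+1},\,Q'\subset Q}P_{Q'}-P_Q .
\end{equation}
The range of $\Delta_Q$ has dimension at most $D$ and consists of functions that vanish outside $Q$. Applying \eqref{eq:local} to $Q$ and to its children $Q'$, for which $w(Q')\le w(Q)$, gives
\[
\|\Delta_Qf\|\ll w(Q)|f|_Q .
\]

Let $v_{Q,i}$ and $\varphi_{Q,i}$, $1\le i\le D$, be given by Auerbach's lemma for the range of $\Delta_Q$. For a block $\C=\C_{j,k}$ define
\[
\Phi_\C f\coloneqq\bigl(2^j\varphi_{Q,i}(\Delta_Qf)\bigr)_{Q\in\C,\,i\le D},\qquad
\Psi_\C x\coloneqq2^{-j}\sum_{Q\in\C}\sum_{i\le D}x_{Q,i}v_{Q,i}.
\]
Then $\Phi_\C$ is bounded on $\Lq$, and $\Psi_\C\Phi_\C=\sum_{Q\in\C}\Delta_Q$. The cubes of $\C$ are disjoint, so for $f\in\BW$ and all $x$,
\[
\|\Phi_\C f\|_p\ll\bigl\|(|f|_Q)_{Q\in\C}\bigr\|_p\le1,\qquad
\|\Psi_\C x\|\le D\,2^{-j}\|x\|_q .
\]
Now apply Lemma~\ref{lem:transfer}(1) to \eqref{eq:expansion}, listing the blocks generation by generation.
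\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
By \eqref{eq:Sbound} we can choose $s$ with $1/q<s<\uS$. Put $\lambda=\lambda_\star(s)$. For $n\in\N$ take $k_0=0$ and $n_{j,k}=\lfloor n/j^3\rfloor$. There are $O(j)$ blocks for each $j$, so $\kappa+\sum n_{j,k}\le Cn$ with a fixed integer $C$. Moreover, $n_{j,k}+1\ge n/j^3$ and $\log(2D\card\C_{j,k})\ll j$. Proposition~\ref{prop:upper}, Proposition~\ref{prop:finite}(1) and Lemma~\ref{lem:count} give
\[
d_{Cn}^\star(\BW,\Lq)\ll\sum_jj^2\,2^{-j}M_j^s\,(n/j^3)^{-\lambda}
\ll n^{-\lambda}\sum_jj^{2+3\lambda}2^{-\varepsilon j}\ll n^{-\lambda}.
\]
Since the widths are monotone, $\uAO_\star(\BW,\Lq)\le-\lambda_\star(s)$. Let $s\uparrow\uS$.
\end{proof}

\section{Bump functions and lower bounds}\label{sec:lower}

\begin{prop}[Lower discretisation]\label{prop:lower}
If some generation $\D_k$ contains $3^mN$ cubes of weight at least $h$, then $d_n^\star(\BWo,\Lq)\gg h\,\delta_n^\star(N)$ for all $n\in\N_0$.
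\end{prop}

\begin{proof}
Among these cubes $2^{-k}(z+\Q)$ choose a family $\mathcal F$ of $N$ whose vectors $z$ are congruent modulo $3$. Fix $\psi\in C_c^\infty((-1,2)^m)$ with $\psi=1$ on $\Q$, and $\chi\in C_c^\infty(\mathring\Q)$ with $\chi=1$ on $\supp\nu$. The functions $\psi_Q\coloneqq\psi(2^k\cdot{}-z)$, $Q\in\mathcal F$, have disjoint supports, and $\psi_Q=1$ on $Q$. By scaling, every derivative of $\sum_Qx_Q\psi_Q$ of order at most $\alpha$ has $L^p$-norm $\ll2^{k\rr}\|x\|_p$. By the Leibniz rule there is thus a constant $c>0$, independent of $k$ and $\mathcal F$, such that
\[
\Psi x\coloneqq c\,2^{-k\rr}\chi\sum_{Q\in\mathcal F}x_Q\psi_Q
\]
lies in $\BWo$ for all $x\in b_p^N$. We recover $x$ by taking averages:
\[
(\Phi f)_Q\coloneqq\frac{2^{k\rr}}{c\,\nu(Q)}\int_Qf\,\mathrm d\nu,\qquad Q\in\mathcal F .
\]
Indeed, $\Phi\Psi=\mathrm{id}$. H\"older's inequality gives $|(\Phi f)_Q|\le\|\1_Qf\|_{\Lq}/(c\,w(Q))$, so $\Phi\colon\Lq\to\ell_q^N$ has norm at most $1/(ch)$. Apply Lemma~\ref{lem:transfer}(2).
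\end{proof}

\begin{cor}\label{cor:lower}
Let $1/q<s<\infty$, let $\tau$ be as in Proposition~\ref{prop:finite}, and let $h>0$ be sufficiently small. If some generation contains at least $h^{-1/s}$ cubes of weight at least $h$, then $d_n^\star(\BWo,\Lq)\gg n^{-\lambda_\star(s)}$ for some $n\asymp h^{-1/(s\tau)}$.
\end{cor}

\begin{proof}
Take the largest $n$ for which $N=2\lceil n^\tau\rceil$ satisfies $3^mN\le h^{-1/s}$. Then $hN^s\asymp1$, and the claim follows from Propositions~\ref{prop:lower} and~\ref{prop:finite}(2).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
There is nothing to prove if $\uS=\infty$. Otherwise let $s>\uS$. By Lemma~\ref{lem:count}, Corollary~\ref{cor:lower} applies with $h=2^{-j}$ for infinitely many $j$. Hence $\uAO_\star(\BWo,\Lq)\ge-\lambda_\star(s)$. Let $s\downarrow\uS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
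The inequality is trivial if $\lS=\infty$. Otherwise let $s>\lS$. There is $a>0$ such that every late generation $\D_k$ contains at least $2^{ak/s}$ cubes of weight at least $2^{-ak}$. Then the series $Z(1/s)$ in the proof of Lemma~\ref{lem:count} diverges, so $s\ge\uS$. This shows $\lS\ge\uS$. Corollary~\ref{cor:lower} gives $d_n^\star(\BWo,\Lq)\gg n^{-\lambda_\star(s)}$ along a sequence $n_k\asymp2^{ak/(s\tau)}$, and hence for all large $n$ by monotonicity. Let $s\downarrow\lS$.

Now let $q=\infty$, so that the blocks are the generations. Fix $0<s<\lS$ and $0<s_0<\rr/m$. For infinitely many $k_0$ we have $\card\D_{k_0}\le n\coloneqq\lceil2^{k_0\rr/s}\rceil$, and then $\card\D_{k_0+i}\le2^{mi}n$ for $i\ge0$. Assign the rank $\lfloor n/(i+1)^2\rfloor$ to the block $\D_{k_0+i}$. With a fixed integer $C$, Propositions~\ref{prop:upper} and~\ref{prop:finite}(1) give
\begin{align*}
d_{Cn}^\star(\BW,L_\nu^\infty)
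&\ll\sum_{i\ge0}2^{-(k_0+i)\rr}(2^{mi}n)^{s_0}\Bigl(\frac{n}{(i+1)^2}\Bigr)^{-\lambda_\star(s_0)}(i+1)\log(2n)\\
&\ll n^{-s+s_0-\lambda_\star(s_0)}\log(2n).
\end{align*}
If $\star=K$, or $p\ge2$, or $\alpha\ge m$, then no pair $(\star,t)$ with $t\ge\rr/m$ is exceptional, because $\alpha\ge m$ means $\rr/m\ge1/p'$. Letting $s_0\uparrow\rr/m$ and $s\uparrow\lS$, we obtain $\lAO_\star(\BW,L_\nu^\infty)\le-\lS-\gamma_\star=-\lambda_\star(\lS)$.
\end{proof}

\end{document}
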